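\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zmax}{\Z_{\max}}
\newcommand{\Qmax}{\Q_{\max}}
\newcommand{\Rmax}{\R_{\max}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}

\title{Growth and Finite Bases of Matrix Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the semiring of $n\times n$ matrices over a commutative semiring $S$ has no finite basis of identities whenever $n\geq 2$ and $S$ is not a ring of positive characteristic. The same holds for upper triangular matrices when $n\geq 3$. This settles the finite basis problem for full matrix semirings over the tropical integers, the tropical reals and the natural numbers. We then show that an algebra over a field of characteristic zero is finitely based as a semiring if and only if it is commutative or satisfies no polynomial identity. Thus Kemer's finite basis theorem fails in almost every case once subtraction is removed. Finally, we use polynomial growth to show that, for every $k$, matrices over the natural numbers satisfy an identity in $k+1$ variables which does not follow from their identities in $k$ variables.
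\end{abstract}

\maketitle

\section{Introduction}

A central problem about the identities of an algebraic structure is to decide whether they all follow from finitely many of them, that is, whether the structure is \emph{finitely based}. For rings the answer is positive in the two classical settings. Every finite ring is finitely based \cite{Kruse,Lvov}. So is every associative algebra over a field of characteristic zero, by Kemer's solution of Specht's problem \cite{Kemer}; the algebra of $2\times 2$ matrices had been treated earlier by Razmyslov \cite{Razmyslov}.

Matrices over semirings, where subtraction is not available, describe binary relations, weighted automata and optimal paths. Here the picture is different. Aceto, \'Esik and Ing\'olfsd\'ottir \cite{AEI} showed that the usual tropical semirings are not finitely based. Dolinka \cite{Dolinka} showed that the semiring of $n\times n$ boolean matrices, $n\geq 2$, lies in no finitely based locally finite variety. For work on triangular matrices we refer to \cite{HLV,Volkov}. Dolinka's theorem does not apply to matrices over the tropical integers or the natural numbers, as these are not locally finite.

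The finite basis problem for matrix semirings has recently become an active subject. Jiao and Ren solved it for two-element additively idempotent coefficient semirings \cite{JR1}. They also found a nonfinitely based additively idempotent semiring with finitely based matrix semirings \cite{JR2}, so the problem does not reduce to the scalar case. The closest work to ours is that of Jiao and Yue \cite{JY}. They prove nonfinite basis theorems for full matrices over max-plus semirings of non-negative numbers, and for upper triangular max-plus matrices. They point out that their argument for full matrices does not cover negative entries, which leaves open the full matrix semirings over $\Zmax$ and $\Rmax$. We know of no earlier result for matrices over the natural numbers.

Our approach comes from the study of growth. Finitely generated semigroups of tropical matrices have polynomial growth \cite{AP}, and Aird \cite[Section 6]{Aird} obtained sharp bounds on the degree. His upper bound rests on the observation that the entries of a long matrix product come from commutative products of the entries of the generators, and there are few of these. We use the same count to force identities. Over any commutative semiring, it shows that every sufficiently large set of words supports an identity of $n\times n$ matrices. We then choose the set so sparse that no identity in few variables can act on it.

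This paper solves the finite basis problem for $M_n(S)$, $n\geq 2$, for every commutative semiring $S$ other than a ring of positive characteristic. In the excluded case subtraction can be expressed by addition, so the question is one about rings, and we do not treat it.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:growth}, we adapt Aird's count to bound the growth of matrix semirings. In Section~\ref{sec:few}, we prove that, under a mild condition, a basis in finitely many variables forces superexponential multilinear growth. The condition is a semiring version of Perkins's isoterms \cite{Perkins} and is related to the minimal words of \cite{Dolinka}. The sparse sets of words come from the greedy Gilbert--Varshamov construction of coding theory.

In Section~\ref{sec:bases}, we combine the two bounds to obtain our main result, Theorem~\ref{thm:main}, and specialise it to the tropical semirings. We also determine which algebras of characteristic zero are finitely based as semirings, and give an application to finite semirings. In Section~\ref{sec:variables}, we show that, for matrices over the natural numbers, every increase in the number of variables yields new identities.

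\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. In a \emph{semiring} $R$, addition makes $R$ a commutative monoid with identity $0$, multiplication makes $R$ a monoid with identity $1$, the distributive laws hold, and $0a=a0=0$ for all $a$. Subsemirings and morphisms respect $0$ and $1$. Rings and algebras are associative and unital, and we regard the zero ring as having characteristic $1$. A \emph{divisor} of $R$ is a homomorphic image of a subsemiring of $R$.

A semiring is \emph{additively idempotent} if $a+a=a$ for all $a$. It is then ordered by setting $a\leq b$ when $a+b=b$, and both operations preserve this order. Examples are the boolean semiring $\B=\{0,1\}$, in which $1+1=1$, and the tropical semirings $\Zmax$, $\Qmax$ and $\Rmax$. The last three are obtained by adjoining $-\infty$ to $\Z$, $\Q$ and $\R$, with maximum as sum and addition as product. We write $M_n(S)$ and $UT_n(S)$ for the \emph{semirings} of all, and of upper triangular, $n\times n$ matrices over $S$.

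Let $X=\{x_1,x_2,\dots\}$ be a set of variables, which we also denote by $x,y,z$. A \emph{factor} of a word over $X$ is a block of consecutive letters. A word is \emph{linear} if no variable occurs in it twice. A \emph{permutation word of length $\ell$} is a linear word whose letters are $x_1,\dots,x_\ell$ in some order.

A \emph{polynomial} is an element of the free semiring $\N_0\langle X\rangle$, that is, a finite linear combination of words with coefficients in $\N_0$. Its \emph{support} $\supp f$ is the set of words with non-zero coefficient. As there is no cancellation,
\[
\supp(f+g)=\supp f\cup\supp g \quad\text{and}\quad \supp(fg)=(\supp f)(\supp g).
\]
A \emph{substitution} is an endomorphism of $\N_0\langle X\rangle$.

A semiring $R$ \emph{satisfies} the identity $f\approx g$ if the polynomials $f$ and $g$ agree under every evaluation in $R$. Every identity of $R$ holds in each divisor of $R$. An identity \emph{follows} from a set $\Sigma$ of identities if it holds in every semiring satisfying $\Sigma$. A \emph{basis} for $R$ is a set of identities of $R$ from which all the others follow. We say that $R$ has \emph{infinite rank} if, for every $k$, its identities in at most $k$ variables do not form a basis. A semiring of infinite rank is not finitely based.

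We record two elementary lemmas for later use.

\begin{lemma}\label{lem:deduction}
An identity $f\approx g$ follows from $\Sigma$ if and only if there is a sequence $f=f_0,f_1,\dots,f_r=g$ in which each step has the form
\[
f_i=p\,\sigma(s)\,q+h,\qquad f_{i+1}=p\,\sigma(s')\,q+h,
\]
where $p,q,h$ are polynomials, $\sigma$ is a substitution, and $s\approx s'$ or $s'\approx s$ belongs to $\Sigma$.
\end{lemma}
\begin{proof}
The existence of such a sequence defines the least congruence on $\N_0\langle X\rangle$ which contains $\Sigma$ and is closed under substitutions. The claim is therefore Birkhoff's completeness theorem.
\end{proof}

\begin{lemma}\label{lem:divisor}
Let $S$ be a semiring which is not a ring of positive characteristic, and let $m\leq n$. Then $M_m(\B)$ is a divisor of $M_n(S)$ and $UT_m(\B)$ is a divisor of $UT_n(S)$. If $S$ contains $\N_0$ as a subsemiring, then $UT_m(\N_0)$ is a divisor of both $UT_n(S)$ and $M_n(S)$.
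\end{lemma}
\begin{proof}
If $j\cdot 1=0$ for some $j\in\N$, then every $a\in S$ has the additive inverse $(j-1)a$, and $S$ is a ring of positive characteristic. So this does not happen. Hence the subsemiring $\{j\cdot 1: j\in\N_0\}$ maps onto $\B$ by sending every non-zero element to $1$. Applying this map to each entry proves the first claim when $m=n$, and in that case the second claim is clear. For $m<n$, the block diagonal matrices with blocks of sizes $m$ and $n-m$ form a subsemiring, which we project onto the first block.
\end{proof}

\section{Growth of matrix semirings}\label{sec:growth}

In this section, we bound the number of words which a semiring can keep apart when sums are allowed.

Call a set $\cW$ of words \emph{independent over $R$} if every identity $f\approx g$ of $R$ with $\supp f\cup\supp g\subseteq\cW$ has $\supp f=\supp g$. Let $\gamma_R(q,\ell)$ be the largest size of an independent set of words of length $\ell$ over $q$ letters. Let $\mu_R(\ell)$ be the largest size of an independent set of permutation words of length $\ell$; we call $\mu_R$ the \emph{multilinear growth} of $R$.

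The next proof follows the count in \cite[Proposition 6.1]{Aird}. There, addition always returns one of its arguments, so each entry of a matrix product is a single product of entries. In general it is a sum of such products, so we count a spanning set instead. The second inequality is also the familiar estimate for the codimensions of a matrix algebra.

\begin{proposition}\label{prop:growth}
Let $R$ be a semiring satisfying every identity of $M_n(\N_0)$; for example, let $R$ be a subsemiring of $M_n(S)$ with $S$ commutative. Then, for all $q,\ell\in\N$,
\[
\gamma_R(q,\ell)\leq n^2(\ell+1)^{qn^2}\qquad\text{and}\qquad \mu_R(\ell)\leq n^{2\ell+2}.
\]
\end{proposition}
\begin{proof}
For each variable $x$, let $Y_x$ be an $n\times n$ matrix of commuting indeterminates, all these indeterminates being distinct. Write $Y_f$ for the value of a polynomial $f$ at these matrices. Then $M_n(\N_0)$ satisfies $f\approx g$ if and only if $Y_f=Y_g$. In this case, specialising the indeterminates shows that $f\approx g$ holds in $M_n(S)$ for every commutative semiring $S$.

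For a word $w=w_1\cdots w_\ell$, we have
\[
(Y_w)_{ij}=\sum_{i=i_0,i_1,\dots,i_\ell=j}\ \prod_{r=1}^{\ell}(Y_{w_r})_{i_{r-1}i_r}.
\]
If $w$ is a word over $q$ fixed letters, each summand is one of at most $(\ell+1)^{qn^2}$ monomials. If $w$ is a permutation word, each summand selects one entry from each of $Y_{x_1},\dots,Y_{x_\ell}$, so it is one of $n^{2\ell}$ monomials. Thus the matrices $Y_w$ lie in a rational vector space of dimension at most $n^2(\ell+1)^{qn^2}$ in the first case, and $n^{2\ell+2}$ in the second.

A set $\cW$ with more words than this admits a non-trivial relation $\sum_{w\in\cW}c_wY_w=0$ with $c_w\in\Z$. Moving the negative terms to the other side gives an identity of $M_n(\N_0)$, and hence of $R$. Its two supports are disjoint subsets of $\cW$ and are not both empty, so $\cW$ is not independent.
\end{proof}

Two further classes of semirings have at most exponential multilinear growth.

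\begin{proposition}\label{prop:other}
Let $R$ be a finite semiring, or an algebra over a field of characteristic zero which satisfies a non-zero polynomial identity. Then there is a constant $C$ with $\mu_R(\ell)\leq C^\ell$ for all $\ell\in\N$.
\end{proposition}
\begin{proof}
Let $R$ be finite and let $\cW$ be an independent set of permutation words of length $\ell$. The sums of the $2^{|\cW|}$ subsets of $\cW$ define distinct functions $R^\ell\to R$. Hence $|\cW|\leq |R|^\ell\log_2|R|$.

In the second case, $R$ satisfies a power of a standard polynomial by Amitsur's theorem \cite{Amitsur}, so it satisfies a non-zero polynomial identity as an algebra over $\Q$. Regev's theorem \cite{Regev} then gives a constant $C$ such that the permutation words of length $\ell$ span a rational space of dimension at most $C^\ell$ modulo the identities of $R$. A linear dependence gives a semiring identity with different supports, as in the previous proof.
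\end{proof}

\section{Identities in few variables}\label{sec:few}

We now bound the multilinear growth from below for semirings which have a basis in finitely many variables.

\subsection{Isolated words}

We say that a word $w$ is \emph{isolated} in $R$ if every identity of $R$ of the form $mw\approx g$, with $m\in\N$, has $\supp g=\{w\}$. A word which is isolated in a divisor of $R$ is isolated in $R$. Our only hypothesis will be that $xy$ is isolated, and we first note what this implies.

\begin{lemma}\label{lem:linear}
Let $xy$ be isolated in $R$.
\begin{enumerate}
\item[(i)] If $R$ satisfies $0\approx g$, then $g=0$.
\item[(ii)] Every non-empty linear word is isolated in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The identity $xy\approx xy+gz$ holds in $R$. If $g\neq0$, then its right side contains a word ending in $z$, which is impossible.

(ii) Let $w$ be non-empty and linear, and let $R$ satisfy $mw\approx g$. Then $g\neq0$ by (i); take $u\in\supp g$. Fix a letter $a$ of $w$. Substitute $xy$ for $a$, $1$ for the other letters of $w$, and $z$ for every letter not in $w$. This sends $w$ to $xy$, so it also sends $u$ to $xy$. Hence $u$ contains $a$ exactly once and contains no letter outside $w$.

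Now let $a$ precede $b$ in $w$. Substituting $x$ for $a$, $y$ for $b$ and $1$ for all other letters shows that $a$ precedes $b$ in $u$. Therefore $u=w$.
\end{proof}

The next three lemmas supply the examples we need.

\begin{lemma}\label{lem:idempotent}
Let $R$ be a non-commutative additively idempotent semiring. Suppose that for each $r\geq2$ there is $a\in R$ with $a^r\not\leq a$. Then $xy$ is isolated in $R$. In particular, $xy$ is isolated in $M_2(\B)$ and in $UT_3(\B)$.
\end{lemma}
\begin{proof}
Let $R$ satisfy $m\,xy\approx g$. As $1\neq0$ in $R$, we have $g\neq0$. Each $u\in\supp g$ satisfies $u\leq xy$ under every evaluation.

Suppose that a third variable $z$ occurs $r\geq1$ times in $u$. Setting all other variables to $1$ gives $z^r\leq1$ throughout $R$. Then $a\leq(1+a)^r\leq1$, and so $a^2\leq a$, for all $a\in R$. This is a contradiction.

Let $x$ occur $r$ times in $u$. Setting all other variables to $1$ gives $x^r\leq x$ throughout $R$. The hypothesis excludes $r\geq2$, and the value $x=0$ excludes $r=0$. The same applies to $y$, so $u$ is $xy$ or $yx$. If $yx\leq xy$ held throughout $R$, then by symmetry $R$ would be commutative. Thus $u=xy$.

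For the last statement, take
\[
a=\begin{pmatrix}0&1\\1&1\end{pmatrix}\qquad\text{and}\qquad a=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}
\]
respectively. For $r\geq 2$, the matrix $a^r$ has a $1$ in position $(1,1)$, respectively $(1,3)$, where $a$ has a $0$.
\end{proof}

\begin{lemma}\label{lem:algebra}
The word $xy$ is isolated in every non-commutative algebra $R$ over a field of characteristic zero.
\end{lemma}
\begin{proof}
Let $R$ satisfy $m\,xy\approx g$. Scaling the variables by rational numbers shows that each multihomogeneous component of $g-m\,xy$ vanishes on $R$. Evaluating at $1$ shows that the coefficients of each component sum to zero. The components other than that of $xy$ have non-negative coefficients, so they are zero. The remaining one has the form $b(yx-xy)$, and $b=0$ since $R$ is not commutative. Hence $g=m\,xy$.
\end{proof}

\begin{lemma}\label{lem:natural}
If $UT_2(\N_0)$ satisfies $mw\approx g$, where $w$ is a word and $m\in\N$, then $g=mw$. In particular, every word is isolated in $UT_2(\N_0)$.
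\end{lemma}
\begin{proof}
Evaluate each variable $x$ at $\left(\begin{smallmatrix}\alpha&\beta_x\\0&1\end{smallmatrix}\right)$. A word $u=u_1\cdots u_r$ then has first row
\[
\Big(\alpha^r,\ \sum_{j=1}^{r}\alpha^{j-1}\beta_{u_j}\Big).
\]
The two sides agree for all $\alpha,\beta_x\in\N_0$, and hence as polynomials in these parameters. By the $(1,1)$ entry, all words of $g$ have the same length as $w$ and their coefficients sum to $m$. By the $(1,2)$ entry, each of them has the same $j$th letter as $w$, for every $j$.
\end{proof}

\subsection{A lower bound for growth}

A set of permutation words of length $\ell$ is \emph{$t$-separated} if no two distinct members have a common factor of length $t$.

\begin{lemma}\label{lem:code}
For $1\leq t\leq\ell$, there is a $t$-separated set of at least $t!/\ell$ permutation words of length $\ell$.
\end{lemma}
\begin{proof}
Each permutation word has at most $\ell$ factors of length $t$, and each such factor occurs in $(\ell-t+1)!$ permutation words. Choose words one at a time, each time discarding all words which share a factor of length $t$ with the chosen one. The number of words chosen is at least
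\[
\frac{\ell!}{\ell\,(\ell-t+1)!}=\frac{\ell(\ell-1)\cdots(\ell-t+2)}{\ell}\geq\frac{t!}{\ell}.\qedhere
\]
\end{proof}

The following lemma is the main step. It says that an identity in few variables cannot change the support of a sum of separated words.

\begin{lemma}\label{lem:key}
Let $xy$ be isolated in $R$, and let $s\approx s'$ be an identity of $R$ in at most $\kappa$ variables. Let $\cW$ be a $t$-separated set of permutation words of length $\ell\geq2^\kappa t$. If $\sigma$ is a substitution with $\supp\sigma(s)\subseteq\cW$, then $\supp\sigma(s')=\supp\sigma(s)$.
\end{lemma}
\begin{proof}
If $\sigma(x)\in\N_0$ for a variable $x$ of the identity, replace $x$ by this constant in $s$ and $s'$. The result is again an identity of $R$, and $\sigma(s)$ and $\sigma(s')$ are unchanged. So we may assume that $\supp\sigma(x)$ contains a non-empty word for every variable $x$ of the identity. By Lemma~\ref{lem:linear}(i), we may also assume that $s\neq0$.

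The words of $\cW$ are linear, so every word of $s$ is linear. They all have length $\ell$, so, for each variable $x$ occurring in $s$, the words of $\sigma(x)$ have a common length $\lambda(x)\geq1$. Extend $\lambda$ additively to words, so that $\lambda(w)=\ell$ for all $w\in\supp s$. If $w=uxv\in\supp s$, we say that $x$ \emph{covers} the positions $\lambda(u)+1,\dots,\lambda(u)+\lambda(x)$ in $w$. Each position in $\{1,\dots,\ell\}$ is covered by exactly one variable of $w$. Call $x$ \emph{long} if $\lambda(x)\geq t$, and \emph{short} otherwise.

We claim that a long variable $x$ covers the same positions in all words of $s$ which contain it. Let $uxv$ and $u'xv'$ be two such words, and choose $a\in\supp\sigma(x)$. Then $\cW$ contains a word in which $a$ begins at position $\lambda(u)+1$, and a word in which $a$ begins at position $\lambda(u')+1$. These two words coincide, as $\cW$ is $t$-separated. They are linear, so $\lambda(u)=\lambda(u')$, proving the claim.

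Next, as $uxv$ ranges over the factorisations of words of $s$, the number $\lambda(u)$ depends only on the set of variables in $u$. So it takes at most $2^\kappa$ values. Thus at most $2^\kappa(t-1)<\ell$ positions are covered by a short variable in some word of $s$. Choose a position $c$ which is not among these, and let $K$ be the set of long variables which cover $c$. By the claim, every word of $s$ contains exactly one occurrence of a variable from $K$.

Substitute a single variable $z$ for all variables in $K$, and $1$ for all other variables. This sends $s$ to $mz$ for some $m\in\N$. Since $z$ is isolated by Lemma~\ref{lem:linear}(ii), every word of $s'$ also contains exactly one occurrence of a variable from $K$. We can therefore write
\[
s=\sum_{x\in K}s_x,\qquad s'=\sum_{x\in K}s'_x,
\]
where $s_x$ and $s'_x$ collect the terms containing $x$. Substituting $0$ for the variables in $K\setminus\{x\}$ shows that $R$ satisfies $s_x\approx s'_x$.

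Fix $x\in K$ and $a\in\supp\sigma(x)$. Let $\sigma_a$ be the substitution which sends $x$ to $a$ and agrees with $\sigma$ on all other variables. The polynomial $\sigma_a(s_x)$ is non-zero, and each of its words lies in $\cW$ and has $a$ as a factor. Since $a$ has length at least $t$, there is only one such word, say $w_a$. Now $R$ satisfies $\sigma_a(s_x)\approx\sigma_a(s'_x)$, and $w_a$ is isolated by Lemma~\ref{lem:linear}(ii). Hence $\supp\sigma_a(s'_x)=\{w_a\}$.

Finally, $x$ occurs exactly once in each word of $s_x$ and of $s'_x$, so
\[
\supp\sigma(s_x)=\{w_a: a\in\supp\sigma(x)\}=\supp\sigma(s'_x).
\]
Taking the union over $x\in K$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $xy$ be isolated in $R$, let $k,t\in\N$, and put $\ell=2^{k+2}t$. If $\mu_R(\ell)<t!/\ell$, then $R$ satisfies an identity between sums of permutation words of length $\ell$ which does not follow from its identities in at most $k$ variables.

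In particular, if there is a constant $C$ with $\mu_R(\ell)\leq C^\ell$ for all $\ell$, then $R$ has infinite rank.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:code}, there is a $t$-separated set $\cW$ of more than $\mu_R(\ell)$ permutation words of length $\ell$. It is not independent, so $R$ satisfies an identity $f\approx g$ whose two supports are different subsets of $\cW$.

Suppose that $f\approx g$ follows from the identities of $R$ in at most $k$ variables, and take a sequence $f=f_0,\dots,f_r=g$ as in Lemma~\ref{lem:deduction}. Consider a step from $f_i=p\,\sigma(s)\,q+h$ to $f_{i+1}=p\,\sigma(s')\,q+h$ with $\supp f_i\subseteq\cW$. Choose two variables $y,z$ not occurring in $s\approx s'$, and redefine $\sigma$ on them by $\sigma(y)=p$ and $\sigma(z)=q$. Then $ysz\approx ys'z$ is an identity of $R$ in at most $k+2$ variables, and Lemma~\ref{lem:key} gives $\supp f_{i+1}=\supp f_i$. By induction $\supp g=\supp f$, a contradiction.

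For the last statement, fix $k$. Then $t!>\ell C^\ell$ for all sufficiently large $t$.
\end{proof}

\begin{remark}\label{rem:signature}
By Lemma~\ref{lem:linear}(i), both sides of the identity in Theorem~\ref{thm:criterion} are non-zero, so it can be written without the constants $0$ and $1$. A deduction which avoids the constants is in particular a deduction in our sense. Hence all the conclusions of infinite rank below remain true if $0$, $1$ or both are omitted from the signature.
\end{remark}

\section{Finite bases for matrix semirings}\label{sec:bases}

In this section, we apply Theorem~\ref{thm:criterion} to the semirings of Section~\ref{sec:growth}.

\subsection{Full and upper triangular matrix semirings}

\begin{theorem}\label{thm:main}
Let $S$ be a commutative semiring which is not a ring of positive characteristic. Then $M_n(S)$ has infinite rank for all $n\geq2$, and $UT_n(S)$ has infinite rank for all $n\geq3$. In particular, none of these semirings is finitely based.

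More generally, a semiring $R$ has infinite rank whenever $R$ satisfies every identity of $M_n(\N_0)$ for some $n$, and one of $M_2(\B)$ and $UT_3(\B)$ satisfies every identity of $R$.
\end{theorem}
\begin{proof}
Let $R$ be as in the second statement. Then $xy$ is isolated in $R$ by Lemma~\ref{lem:idempotent}, and $\mu_R(\ell)\leq n^{2\ell+2}$ by Proposition~\ref{prop:growth}. So $R$ has infinite rank by Theorem~\ref{thm:criterion}. The semirings in the first statement satisfy these hypotheses by Proposition~\ref{prop:growth} and Lemma~\ref{lem:divisor}.
\end{proof}

The word $xy$ is not isolated in $UT_2(\B)$, where $x^2\leq x$, so our method does not cover every triangular semiring of dimension two. It does cover the following cases.

\begin{proposition}\label{prop:two}
Let $S$ be a commutative semiring. Suppose that $S$ contains $\N_0$ as a subsemiring, or that $S$ is additively idempotent and has an element $a$ with $a^r\not\leq a$ for all $r\geq2$. Then $UT_2(S)$ has infinite rank.
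\end{proposition}
\begin{proof}
In the first case $xy$ is isolated by Lemma~\ref{lem:natural}. In the second case $UT_2(S)$ is non-commutative, and we apply Lemma~\ref{lem:idempotent} to the scalar matrix with diagonal entries $a$. Now use Proposition~\ref{prop:growth} and Theorem~\ref{thm:criterion}.
\end{proof}

Specialising the coefficients gives the following two corollaries. In the first, the case $n=1$ is due to \cite{AEI}, and triangular max-plus matrices were treated in \cite{JY}.

\begin{corollary}\label{cor:tropical}
Let $S$ be $\Zmax$, $\Qmax$ or $\Rmax$. Then the semirings $M_n(S)$ and $UT_n(S)$ are not finitely based for any $n\in\N$.
\end{corollary}
\begin{proof}
For $n\geq2$, apply Theorem~\ref{thm:main} and Proposition~\ref{prop:two}, taking for $a$ any positive integer. For $n=1$, see \cite{AEI}.
\end{proof}

\begin{corollary}\label{cor:natural}
Let $S$ be $\N_0$, or the semiring of non-negative rationals or reals. Then $M_n(S)$ and $UT_n(S)$ are finitely based if and only if $n=1$.
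\end{corollary}
\begin{proof}
For $n\geq2$, apply Theorem~\ref{thm:main} and Proposition~\ref{prop:two}. Two polynomials agree on $S$ exactly when they are equal as commutative polynomials, so $xy\approx yx$ is a basis when $n=1$.
\end{proof}

\begin{remark}
Some authors use max-plus matrices without $-\infty$ entries, in the signature $(+,\cdot)$. Every matrix over $\Zmax$ is a limit of integer matrices, and the tropical operations are continuous. So the max-plus matrices over $\Z$ have the same identities in this signature as $M_n(\Zmax)$. By Remark~\ref{rem:signature}, they have infinite rank for $n\geq2$. The same holds over $\Q$ and $\R$.
\end{remark}

\subsection{Algebras and finite semirings}

By Kemer's theorem \cite{Kemer}, the polynomial identities of an algebra over a field of characteristic zero are always finitely based. If only addition and multiplication may be used, this remains true only in the two trivial cases.

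\begin{theorem}\label{thm:algebra}
Let $R$ be a non-zero algebra over a field of characteristic zero. Then $R$ is finitely based as a semiring if and only if $R$ is commutative or satisfies no non-zero polynomial identity. In every other case $R$ has infinite rank.
\end{theorem}
\begin{proof}
If $R$ is commutative, then $xy\approx yx$ is a basis, since $R$ contains $\N_0$. If $R$ satisfies no non-zero polynomial identity, then $R$ satisfies $f\approx g$ only when $f=g$, and the empty set is a basis. Otherwise, Lemma~\ref{lem:algebra} and Proposition~\ref{prop:other} show that Theorem~\ref{thm:criterion} applies.
\end{proof}

For finite semirings the growth hypothesis is automatic.

\begin{corollary}\label{cor:finite}
Every finite semiring in which $xy$ is isolated has infinite rank. In particular, this holds for
\begin{enumerate}
\item[(i)] $M_n(S)$ with $n\geq2$ and $UT_n(S)$ with $n\geq3$, where $S$ is any finite semiring which is not a ring;
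\item[(ii)] the semiring of all subsets of a finite non-abelian group, under union and elementwise product.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim follows from Proposition~\ref{prop:other} and Theorem~\ref{thm:criterion}. For (i), use Lemmas~\ref{lem:divisor} and~\ref{lem:idempotent}. For (ii), a non-abelian group has an element $g$ with $g^2\neq1$. The set $a=\{1,g\}$ satisfies $g^2\in a^r\setminus a$ for all $r\geq2$, so Lemma~\ref{lem:idempotent} applies.
\end{proof}

For full matrices, part (i) is also a consequence of Dolinka's theorem \cite{Dolinka}. Part (ii) was proved for solvable non-Dedekind groups by Gusev and Volkov \cite{GV}.

\section{The number of variables}\label{sec:variables}

The identities given by Theorem~\ref{thm:criterion} involve far more than $k$ variables. In this section, we show that one extra variable suffices when the coefficients contain $\N_0$. For this we work over a fixed alphabet and use the polynomial bound in Proposition~\ref{prop:growth}.

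Fix $k\in\N$, and let $w$ and $w'$ be words of length $\ell$ over $k+1$ letters. We call $w'$ a \emph{neighbour} of $w$ if one of the following holds:
\begin{enumerate}
\item[(a)] $w'=pvq$, where $p$ is a prefix of $w$, $q$ is a suffix of $w$, and $v$ is a product of words taken from a set of at most $k$ factors of $w$;
\item[(b)] $w'$ is obtained from $w$ by exchanging two non-overlapping factors of the same length.
\end{enumerate}
A set of such words is \emph{sparse} if no member is a neighbour of a different member.

\begin{lemma}\label{lem:sparse}
For every $\ell\in\N$, there is a sparse set of words of length $\ell$ over $k+1$ letters of size at least
\[
\frac{(1+1/k)^\ell}{5(\ell+1)^{2k+3}}.
\]
\end{lemma}
\begin{proof}
Fix $w$. In (a), there are at most $(\ell+1)^2$ choices for $p$ and $q$, and at most $(\ell+1)^{2k}$ choices for the factors. As $v$ is a product of at most $\ell$ non-empty factors, there are then at most $(\ell+1)k^\ell$ choices for $v$. In (b), there are at most $\ell^3$ choices. So $w$ has at most $D=2(\ell+1)^{2k+3}k^\ell$ neighbours.

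Join two distinct words when one is a neighbour of the other. This graph has $(k+1)^\ell$ vertices and average degree at most $2D$. By Tur\'an's theorem, it has at least $(k+1)^\ell/(2D+1)$ pairwise non-adjacent vertices, which gives the bound.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\cW$ be a sparse set of words of length $\ell$, and let $s\approx s'$ be an identity of $UT_2(\N_0)$ in at most $k$ variables. Let $p,q$ be words and $\sigma$ a substitution such that $\supp(p\,\sigma(s)\,q)\subseteq\cW$. Then $\sigma(s')=\sigma(s)$.
\end{lemma}
\begin{proof}
Scaling the variables by elements of $\N_0$ shows that corresponding multihomogeneous components of $s$ and $s'$ form identities of $UT_2(\N_0)$. So we may assume that each variable $x$ of the identity occurs the same number $d_x\geq1$ of times in every word of $s$ and $s'$. If $s=0$, then evaluating at the identity matrix gives $s'=0$. If $\sigma(x)=0$ for one of the variables, then $\sigma(s)=\sigma(s')=0$. We assume that neither happens.

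Suppose that $d_x\geq2$ and that $\supp\sigma(x)$ contains distinct words $a$ and $b$. They have the same length, since all words of $\cW$ do. Expand a word of $s$ using $a$ and $b$ for the first two occurrences of $x$, and then again using $b$ and $a$, with all other choices unchanged. This gives two distinct members of $\cW$ which are neighbours by (b), a contradiction. Hence, for each variable $x$, either $d_x=1$ or $\supp\sigma(x)$ is a single word.

Let $\tau$ range over the choices of one word $\tau(x)\in\supp\sigma(x)$ for each variable $x$ of the identity. Let $c_\tau$ be the product over these $x$ of the $d_x$th power of the coefficient of $\tau(x)$ in $\sigma(x)$. By the previous paragraph,
\[
\sigma(s)=\sum_\tau c_\tau\,\tau(s)\qquad\text{and}\qquad\sigma(s')=\sum_\tau c_\tau\,\tau(s').
\]
Fix $\tau$. The words $p\,\tau(w)\,q$ with $w\in\supp s$ lie in $\cW$, and each of them has every $\tau(x)$ as a factor. So they are neighbours of one another by (a), and therefore they coincide. Thus $\tau(s)$ is a positive multiple of a single word. As $UT_2(\N_0)$ satisfies $\tau(s)\approx\tau(s')$, Lemma~\ref{lem:natural} gives $\tau(s')=\tau(s)$. Summing over $\tau$ proves the lemma.
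\end{proof}

\begin{theorem}\label{thm:everyk}
Let $S$ be a commutative semiring containing $\N_0$ as a subsemiring, let $n\geq2$, and let $R$ be $M_n(S)$ or $UT_n(S)$. Then, for every $k\in\N$, there is an identity of $R$ in $k+1$ variables which does not follow from the identities of $R$ in at most $k$ variables.
\end{theorem}
\begin{proof}
The bound in Lemma~\ref{lem:sparse} is exponential in $\ell$, while $\gamma_R(k+1,\ell)$ is bounded by a polynomial in $\ell$ by Proposition~\ref{prop:growth}. So, for large $\ell$, some sparse set $\cW$ is not independent over $R$. Hence $R$ satisfies an identity $f\approx g$ with $f\neq g$ and with both supports contained in $\cW$. It involves at most $k+1$ variables.

Suppose that $f=p\,\sigma(s)\,q+h$, where $s\approx s'$ is an identity of $R$ in at most $k$ variables. By Lemma~\ref{lem:divisor}, this identity holds in $UT_2(\N_0)$. If $p$ and $q$ are non-zero, choose a word from the support of each and apply Lemma~\ref{lem:rigid} to obtain $\sigma(s')=\sigma(s)$. So, in every case, $p\,\sigma(s')\,q+h=f$. Thus no step of the kind in Lemma~\ref{lem:deduction} changes $f$, and $f\approx g$ does not follow from these identities.
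\end{proof}

This proof uses the fact that every word is isolated in $UT_2(\N_0)$. The corresponding statement is false for tropical matrices, which satisfy non-trivial semigroup identities \cite{IM}. This suggests the following question.

\begin{question}
Let $n\geq2$. Does $M_n(\Zmax)$ satisfy, for every $k\in\N$, an identity in $k+1$ variables which does not follow from its identities in at most $k$ variables?
\end{question}

\end{document}
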